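\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\ea}{\mathcal E}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\rn}{\sqrt{\De_n}}
\newcommand{\dd}{\Delta^n_i}
\newcommand{\st}{\sum_{i=1}^{[t/\De_n]}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ot}{\overline{t}}
\newcommand{\uS}{\underline{S}}
\newcommand{\oS}{\overline{S}}
\newcommand{\BW}{\overline{W}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\hyp}[1]{\medskip\noindent{\bf Hypothesis #1:} }
\newcommand{\step}[1]{\par\smallskip\noindent{\it Step #1.} }

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
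\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{A short proof of Jacod's central limit theorem\\
for realized power variations and related functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} We give a short proof of Jacod's joint stable
central limit theorem for power variations, truncated variations and jump
functionals of an It\^o semimartingale. It\^o's formula, applied to an
explicit solution of a heat equation, writes the error of a normalized
functional as a Brownian integral plus terms which are small or odd. One
averaging lemma then removes the odd terms and yields the limiting
covariance. This replaces the bias expansion on which the usual proof
rests. The argument needs weaker assumptions. In particular, it covers every
power $r\in(0,1)$ for every jump activity index $s\leq1$.

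\smallskip
\noindent AMS classification: 60F17, 60G48

\noindent Keywords: stable convergence, power variation, It\^o
semimartingale, heat equation.\par}

\section{Introduction}

When a process $X$ is recorded at the times $0,\De_n,2\De_n,\ldots$ with
$\De_n\to0$, its volatility and its jumps are usually estimated by summing a
function of the increments $\dd X=X_{i\De_n}-X_{(i-1)\De_n}$. Three families
of sums are in common use:
\begin{equation}\label{sums}
\begin{gathered}
V^n(f)_t=\st f(\dd X),\qquad V'^n(f)_t=\st f(\dd X/\rn),\\
V''^n(\varpi,\alpha)_t=\st(\dd X)^2\,1_{\{|\dd X|\leq\alpha\De_n^\varpi\}}.
\end{gathered}
\end{equation}
Tests and confidence regions require the joint law of their errors. Its limit
is given by Theorem 2.16 of Jacod \cite{J}, the result in which that paper
culminates (we use the numbering of the arXiv version). Our aim is to prove
this theorem in full by a shorter route.

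The proof in \cite{J} builds on the continuous case, due to
Barndorff-Nielsen, Graversen, Jacod, Podolskij and Shephard \cite{BGJPS}. The
volatility $\si$ is frozen at the start of each interval, and a central limit
theorem (CLT) for triangular arrays is applied. One must then show that
freezing creates a bias of order $o(\rn)$, and this is the long part. It
requires a second order expansion of each increment, a splitting of the jumps
at a level tuned to $\De_n$ and, for $|x|^r$ with $r\leq1$, a separate study of
the increments which fall near the singularity. The book of Jacod and Protter
\cite[Chapter 5]{JP} and the sketch of Podolskij and Vetter \cite{PV} also
proceed by freezing and estimating the bias, and we know of no simpler
complete proof.

Here we do not expand the increments. For a test function $g$ and a standard
normal variable $U$, consider
\[
u(v,x,y)=\E g(x+y\sqrt{1-v}\,U)-(1-v)\,\E g(yU).
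\]
On each interval we apply It\^o's formula to $u$, taking for $v$ the elapsed
fraction of the interval, for $x$ the running normalized increment of $X$, and
for $y$ the \emph{current} volatility. This produces both $V'^n(g)$ and its
exact centering. The heat kernel smooths the singularity of $|x|^r$, and the
jumps disappear by dominated convergence. The drift and the leverage appear
multiplied by odd functions, so they average out. Only an integral with
respect to the Brownian motion remains. The fluctuations around the large
jumps are such integrals too, so a single exponential martingale gives the
joint limit.

Several ingredients are borrowed. The function $u$ is a corrector in the sense
of homogenization theory \cite{PSV}. Stable limits of Brownian integrals with
oscillating integrands go back to Rootz\'en \cite{R}, and Podolskij and Yoshida
\cite{PY} embed the leading term of a power variation in a continuous
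martingale. The exponential argument is a continuous time form of a classical
one, see \cite[Chapter 3]{HH}. The equidistribution of Poisson times within the
grid was used by Jacod and Protter \cite{JP98}. The splitting of the jumps at a
fixed level, the enlargement of the filtration and Step 2 of Lemma \ref{Lsmall}
follow \cite{J}; see \cite{G} for a recent use of that scheme. The treatment of
$V''^n$ rests on Mancini's observation \cite{M} that the increments of the
continuous part stay below the threshold. What we believe to be new is the use
of $u$ along the pair $(X,\si)$, and the resulting reduction of the whole
theorem to Lemmas \ref{Lav} and \ref{Lclt}.

Section 2 states the theorem, Section 3 contains three general lemmas, and
Section 4 completes the proof. We use textbook stochastic calculus and a
standard tightness criterion, but no result of \cite{J} or \cite{BGJPS} and no
martingale CLT.

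\section{Notation, assumptions, result}

\subsection{General notation.}

For $t\in((i-1)\De_n,i\De_n]$ and a process $Y$, put
\[
\ut=(i-1)\De_n,\qquad \ot=i\De_n,\qquad v^n_t=\frac{t-\ut}{\De_n},\qquad
D^nY_t=\frac{Y_t-Y_{\ut}}{\rn}.
\]
Put also $Y^{(n)}_t=Y_{\De_n[t/\De_n]}$ and $\De Y_t=Y_t-Y_{t-}$. We may suppose
$\De_n\leq1$. We write $Y^n\approx Y'^n$ if $Y^n-Y'^n\to0$ in probability,
uniformly on compact time intervals. Stable convergence of $Y^n$ to $Y$ means
that $\E(\Psi\Phi(Y^n))\to\E(\Psi\Phi(Y))$ for all bounded $\f$-measurable
$\Psi$ and all bounded $\Phi$ continuous for the Skorokhod topology.

We set $h_r(x)=|x|^r$, $m_r=\E|U|^r$ and $\rho_y(g)=\E g(yU)$. The class $C^2_b$
consists of the $C^2$ functions bounded together with their first two
derivatives. The class $\ea_r$ consists of the Borel functions of polynomial
growth which equal $h_r$ near $0$. A star denotes integration with respect to a
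random measure, as in \cite{JS}.

\subsection{The assumptions.}

The basis $(\Omega,\f,(\f_t),\PP)$ carries a Brownian motion $W$ and a Poisson
measure $\mu$ on $\R_+\times\R$ with compensator $\nu(dt,dx)=dt\,dx$. We consider
\[
X_t=X_0+\int_0^tb_\tau d\tau+\int_0^t\si_\tau dW_\tau
+(\delta1_{\{|\delta|\leq1\}})\star(\mu-\nu)_t
+(\delta1_{\{|\delta|>1\}})\star\mu_t,
\]
with $b$ and $\delta$ predictable. We write $c=\si^2$, $C_t=\int_0^tc_\tau d\tau$
and $X^c=\int\si\,dW$. Let $s\in[0,2]$, with the convention $0^0=0$.

\hyp{(K-$s$)} The process $b$ is locally bounded, and $\si\geq0$ is adapted and
c\`adl\`ag. There are stopping times $T'_k\uparrow\infty$ and deterministic
functions $\ga_k$ such that $\int(1\wedge\ga_k^s)\,dx<\infty$ and
$|\delta(t,x)|\leq\ga_k(x)$ for $t\leq T'_k$. \qed

\hyp{(V)} The process $\si$ is a semimartingale with characteristics
$\int\tilde b_t\,dt$, $\int\tilde c_t\,dt$ and $dt\,\tilde F_t(dx)$, where
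$\tilde b_t$, $\tilde c_t$ and $\int(1\wedge x^2)\tilde F_t(dx)$ are locally
bounded. \qed

\hyp{(H$'$)} We have $\si_t>0$ and $\si_{t-}>0$ for all $t$. \qed

These conditions do not depend on the choice of truncation function.
Hypothesis (K) of \cite{J} is (K-2). Hypothesis (L-$s$) of \cite{J} implies
(K-$s$) and (V), and asks in addition that several coefficients be left
continuous with right limits. If $X$ is continuous, then $\delta=0$ almost
everywhere, and we take $\delta=\ga_k=0$ and $s=0$.

\subsection{The central limit theorem.}

On a product extension of the space take a $d$-dimensional Brownian motion
$\BW$, standard normal variables $U_p,U'_p$, and variables $\kappa_p$ uniform on
$(0,1)$, independent of each other and of $\f$. Let $(T_p)$ enumerate the jump
times of $X$. For $k$ continuous with $k(x)=O(|x|)$ at $0$, set
\begin{equation}\label{Z}
Z(k)_t=\sum_{p:\,T_p\leq t}k(\De X_{T_p})
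\Big(\sqrt{\kappa_p}\,U_p\,\si_{T_p-}+\sqrt{1-\kappa_p}\,U'_p\,\si_{T_p}\Big).
\end{equation}
Given $\f$, the terms are independent and centered, and their variances are
summable because $\sum_{\tau\leq t}(\De X_\tau)^2<\infty$. By Doob's inequality
the series converges in conditional $L^2$, uniformly on compact intervals. Its
conditional law does not depend on the enumeration.

Partition $\{1,\ldots,d\}$ into five possibly empty sets $J_1,\ldots,J_5$. To each
$j$ we attach an error process $Y^{n,j}$ and an even function $g_j$. For $J_4$ and
$J_5$ we use the notation
$V(f)_t=\frac12f''(0)C_t+\sum_{\tau\leq t}f(\De X_\tau)$.

\begin{itemize}
\item $j\in J_1$: $Y^{n,j}_t=\De_nV'^n(f_j)_t-\int_0^t\rho_{\si_\tau}(f_j)d\tau$
and $g_j=f_j$. Here $f_j$ is even and in $C^2_b$. If $X$ is continuous, $f_j$ may be
any even $C^1$ function whose derivative has polynomial growth.
\item $j\in J_2$:
$Y^{n,j}_t=\De_n^{1-r_j/2}V^n(f_j)_t-m_{r_j}\int_0^tc_\tau^{r_j/2}d\tau$ and
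$g_j=h_{r_j}$. Here $f_j\in\ea_{r_j}$ with $0<r_j<1$. If $X$ is continuous, any
$r_j>0$ is allowed.
\item $j\in J_3$: $Y^{n,j}=V''^n(\varpi_j,\alpha_j)-C$ and $g_j=h_2$. Here
$\frac14\leq\varpi_j<\frac12$ and $\alpha_j>0$.
\item $j\in J_4$: $Y^{n,j}=V^n(f_j)-V(f_j)^{(n)}$ and $g_j=0$. Here $f_j$ is $C^1$
on $\R$ and $C^2$ near $0$, with $f_j(0)=f_j'(0)=0$ and $f_j''(x)=o(|x|)$ at $0$.
\item $j\in J_5$: $Y^{n,j}=V^n(f_j)-V(f_j)^{(n)}$ and $g_j=h_2$. Here
$f_j\in\ea_2\cap C^1$.
\end{itemize}

\begin{theo}\label{T}
Assume (K-$s$), together with:

(a) (V) and $s\leq1$, if $J_1\cup J_2\neq\emptyset$;

(b) (H$'$), if $r_j\leq1$ for some $j\in J_2$;

(c) $s\leq\frac{4\varpi_j-1}{2\varpi_j}$ for all $j\in J_3$.

\noindent Then $Y^n/\rn$ converges stably, as an $\R^d$-valued process, to the
process with components
\begin{equation}\label{limit}
Y^j_t=\sum_{k=1}^d\int_0^t\theta^{jk}_\tau\,d\BW^k_\tau+
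\begin{cases}Z(f_j')_t&\text{if }j\in J_4\cup J_5,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\theta_t$ is the nonnegative symmetric square root of the matrix with
entries $\rho_{\si_t}(g_jg_k)-\rho_{\si_t}(g_j)\rho_{\si_t}(g_k)$.
\end{theo}

\begin{rem}\rm
Since $\rho_{\si_t}(h_r)=m_rc_t^{r/2}$, this contains Theorem 2.16 of \cite{J},
including its clause on continuous processes. (The centering for $J_2$ is
misprinted there with $\si$ in place of $c$; compare its Theorem 2.10.) It also
contains Theorems 2.9(i), 2.10(i), 2.11(i) and 2.12. The laws of large numbers
of \cite{J}, its Theorem 2.8 and its bounds outside the CLT regime are separate
statements, which we neither use nor reprove. \qed
\end{rem}

\begin{rem}\rm
For $J_2$, \cite{J} requires $s<1$ and, when $s>\frac23$, that
$r_j>(1-\sqrt{3s^2-8s+5})/(2-s)$. The same restriction appears in \cite{D}.
Remark 2.15 of \cite{J} suggests that it may be unnecessary, and Theorem \ref{T}
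replaces it by $s\leq1$. That $J_5$ does not need (V) is known, see
\cite[Section 5.4]{JP}. \qed
\end{rem}

\section{Three general lemmas}

\subsection{Technical consequences of the assumptions.}

We first reduce to the following stronger hypotheses.

\hyp{(SK-$s$)} We have (K-$s$) with $b$ and $\si$ bounded, and
$|\delta(t,x)|\leq\ga(x)$ for a bounded $\ga$ with $\int\ga^sdx<\infty$. \qed

\hyp{(SV)} We have $\si=\si_0+\int\tilde b\,dt+N$, where $\tilde b$ is bounded and
$N$ is a martingale with $d\langle N,N\rangle_t\leq K\,dt$ for a constant $K$. \qed

\hyp{(SH$'$)} The process $\si$ is bounded below by a positive constant. \qed

Choose the $T'_k$ so that all the locally bounded processes in our assumptions
are bounded on $(0,T'_k]$. Let $\chi_k\in C^2_b$ be nonnegative on $\R_+$ and equal
to the identity on $[0,k]$. Under (H$'$), take it instead bounded away from $0$
and equal to the identity on $[1/k,k]$. Replace the coefficients of $X$ by
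\[
b_t1_{\{t\leq T'_k\}},\qquad\chi_k(\si_{t\wedge T'_k}),\qquad
\delta(t,x)1_{\{t\leq T'_k,\ |\delta(t,x)|\leq k\}}.
\]
Each assumed hypothesis then holds in its stronger form, with $\ga=\ga_k\wedge k$;
for (SV) this is It\^o's formula. The new pair $(X,\si)$ agrees with the old one
before a time which tends to infinity with $k$. So do the processes $Y^n$ and the
conditional laws of their proposed limits. Hence \emph{we assume the stronger
forms from now on}.

Let $\Sigma$ be a compact interval containing the values of $\si$, with
$0\notin\Sigma$ under (SH$'$). Fix an arbitrary horizon $T$. Put
$\|Y\|=\sup_{t\leq T}|Y_t|$, and let $\PP_T=\PP\otimes dt$ on $\Omega\times[0,T]$.
Constants $K$ may depend on $T$, but not on $n$ or $\ep$.

For $\ep>0$, remove the large jumps by setting
\begin{equation}\label{dec}
X^\ep=X-(\delta1_{\{\ga>\ep\}})\star\mu=X_0+X^c+\int b^\ep\,dt+M^\ep,\qquad
M^\ep=(\delta1_{\{\ga\leq\ep\}})\star(\mu-\nu).
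\end{equation}
Here $|b^\ep|\leq K_\ep$ and $d\langle M^\ep,M^\ep\rangle_t\leq\eta_\ep^2\,dt$, where
$\eta_\ep^2=\int_{\{\ga\leq\ep\}}\ga^2dx\to0$ as $\ep\to0$. If $s\leq1$ we may also
take $\ep=0$. Then $X^0$ is continuous with bounded drift $b^0$, and $X-X^0$ is the
sum of the jumps of $X$.

For $\ep>0$, let $S_1<S_2<\cdots$ be the jump times of the Poisson process
$1_{\{\ga>\ep\}}\star\mu$ (there are none if its rate is zero), and put
\[
\zeta^n_p=\big(X^c_{\oS_p}-X^c_{\uS_p}\big)/\rn.
\]
Let $(\g_t)$ be the filtration obtained from $(\f_t)$ by revealing all the $S_p$ at
time $0$. After any time $t$, the increments of $W$ and the restrictions of $\mu$ to
$\{\ga\leq\ep\}$ and $\{\ga>\ep\}$ are independent of each other and of $\f_t$. Thus
$W$ and the first restriction remain a Brownian motion and a Poisson measure for
$(\g_t)$, with unchanged stochastic integrals; see also
\cite[Proposition 2.1.10]{JP}.

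\begin{lem}\label{Linc}
Fix $\ep>0$.

(i) Both $D^nX-\si D^nW$ and $D^nX^\ep-\si D^nW$ tend to $0$ in $L^1(\PP_T)$. The
$L^2(\PP_T)$ norm of the latter has upper limit at most $K\eta_\ep$.

(ii) For each $p$, $(X^\ep_{\oS_p}-X^\ep_{\uS_p})/\rn-\zeta^n_p\to0$ in probability.
\end{lem}

\pf Since $\si$ is bounded and has left limits,
\[
\E|D^nX^c_t-\si_{\ut}D^nW_t|^2\leq\E\sup_{\ut\leq\tau<t}|\si_\tau-\si_{\ut}|^2\to0.
\]
Also $\si_{\ut}\to\si_t$ $\PP_T$-almost everywhere, and $D^nW$ is bounded in
$L^4(\PP_T)$. So $D^nX^c-\si D^nW\to0$ in $L^2(\PP_T)$, and the $L^2$ claim follows
from (\ref{dec}).

Let $0<\ep'<\ep$. Each of $X-X^c$ and $X^\ep-X^c$ is the sum of $M^{\ep'}$ and a
process whose expected variation grows at rate at most $K_{\ep'}$. Its increment
over an interval of length at most $\De_n$, divided by $\rn$, therefore has $L^1$
norm at most $\eta_{\ep'}+K_{\ep'}\rn$. For $X^\ep-X^c$ we may argue in $(\g_t)$, so
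the bound also holds on $(\uS_p,\oS_p]$. Let $n\to\infty$ and then $\ep'\to0$. \qed

\subsection{An averaging lemma.}

Let $\pi$ be the law of $(\kappa,\sqrt\kappa\,U)$, where $\kappa$ is uniform on
$(0,1)$ and independent of $U$. For a Borel function $\phi(v,z,y)$ on
$(0,1)\times\R\times\Sigma$, continuous in $y$, set
\[
\phi^n_t=\phi(v^n_t,D^nW_t,\si_t),\qquad
\overline\phi(y)=\int\phi(\cdot,\cdot,y)\,d\pi,\qquad
|\phi|_q^q=\int\sup_{y\in\Sigma}|\phi(\cdot,\cdot,y)|^q\,d\pi,
\]
with $\phi^n_t=0$ at grid times. If $t$ is drawn uniformly from a grid interval,
then $(v^n_t,D^nW_t)$ has law $\pi$. Hence
\begin{equation}\label{dom}
\text{the image of $\PP_T$ under $(v^n,D^nW)$ is at most $(T+1)\pi$.}
\end{equation}

\begin{lem}\label{Lav}
If $|\phi|_1<\infty$ and $a$ is a bounded measurable process, then
\[
\int_0^\cdot\phi^n_t\,a_t\,dt\approx\int_0^\cdot\overline\phi(\si_t)\,a_t\,dt.
\]
In particular, the limit is $0$ when $\phi$ is odd in $z$.
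\end{lem}

\pf By (\ref{dom}), each side has $\E\|\cdot\|\leq K|\phi|_1$. Simple functions are
dense in $L^1(\pi;C(\Sigma))$, so it suffices to treat $\phi=1_A(v,z)\chi(y)$.
Absorbing $\chi(\si)$ into $a$, we may take $\phi=1_A(v,z)$.

Now each side has $\E\|\cdot\|\leq\E\int_0^T|a_t|dt$. By density and linearity we may
take $a=\Psi1_{[0,t_0]}$ with $\Psi$ a bounded random variable, and so $a=1$. The
averages of $\phi^n$ over the grid intervals are i.i.d., lie in $[0,1]$, and have mean
$\pi(A)$. Chebyshev's inequality gives convergence at each time, and monotonicity
makes it locally uniform. \qed

\subsection{A CLT for Brownian integrals.}

\begin{lem}\label{Lclt}
Let $\phi=(\phi_1,\ldots,\phi_d)$ be odd in $z$, with all $|\phi_j|_2<\infty$. Put
$L^n=\int\phi^n\,dW$, and let $\theta_t$ be the nonnegative symmetric square root of
$(\overline{\phi_j\phi_k}(\si_t))_{j,k}$. For each $\ep>0$, the pair
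$(L^n,(\zeta^n_p)_p)$ converges stably in $C(\R_+,\R^d)\times\R^{\mathbb N}$ to
$(\int\theta\,d\BW,(\zeta_p)_p)$, where
\[
\zeta_p=\sqrt{\kappa_p}\,U_p\,\si_{S_p-}+\sqrt{1-\kappa_p}\,U'_p\,\si_{S_p}.
\]
In particular $L^n\approx(L^n)^{(n)}$.
\end{lem}

\pf {\it Step 1.} Continuous local martingales starting at $0$ form a tight sequence
if their brackets converge locally uniformly in probability
\cite[Theorem VI.4.13]{JS}. By Lemma \ref{Lav} this applies to $L^n$, so it remains
to compute characteristic functions.

Fix a compactly supported step function $\lambda:\R_+\to\R^d$ and reals
$\lambda_1,\ldots,\lambda_q$. In the filtration $(\g_t)$, define
\[
\Lambda^n=\int H^n\,dW,\qquad
H^n_t=\lambda(t)\cdot\phi^n_t+\frac{\si_t}{\rn}\sum_{p\leq q}\lambda_p1_{(\uS_p,\oS_p]}(t).
\]
Thus $\Lambda^n_\infty=\int_0^\infty\lambda\cdot dL^n+\sum_{p\leq q}\lambda_p\zeta^n_p$.
We must prove that, for $\Psi\geq0$ bounded and $\f$-measurable,
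\begin{equation}\label{cf}
\E\big(\Psi e^{i\Lambda^n_\infty}\big)\to\E\Big(\Psi\int_{(0,1]^q}e^{-Q(k)/2}\,dk\Big),
\end{equation}
where
\[
Q(k)=\int_0^\infty|\theta_t\lambda(t)|^2dt
+\sum_{p\leq q}\lambda_p^2\big(k_pc_{S_p-}+(1-k_p)c_{S_p}\big).
\]
The function $Q$ is bounded and Lipschitz, with nonrandom constants.

\step{2} Put $\kappa^n=(v^n_{S_1},\ldots,v^n_{S_q})$. For every bounded measurable
process $a$ we have, in probability,
\begin{equation}\label{br}
\int_0^\infty a_tH^n_t\,dt\to0,\qquad
\langle\Lambda^n,\Lambda^n\rangle_\infty-Q(\kappa^n)\to0.
\end{equation}
The first claim is Lemma \ref{Lav}, up to an error $O(\rn)$. For the second, expand
$(H^n)^2$. Lemma \ref{Lav} handles $(\lambda\cdot\phi^n)^2$. The intervals
$(\uS_p,\oS_p]$ are eventually disjoint, and they yield the sum in $Q(\kappa^n)$
because $c$ is c\`adl\`ag. The remaining cross terms are at most
$K(\int_{\uS_p}^{\oS_p}|\phi^n_t|^2dt)^{1/2}$. This tends to $0$, since
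$\int_0^\cdot|\phi^n_t|^2dt$ converges locally uniformly to a continuous process.

Stop $\Lambda^n$ when its bracket reaches a constant $A\geq1+\sup Q$, and set $H^n=0$
afterwards. This changes $\Lambda^n$ only on an event of vanishing probability, so
(\ref{br}) persists. Now
$E^n=\exp(i\Lambda^n+\frac12\langle\Lambda^n,\Lambda^n\rangle)$ is a martingale bounded
by $e^{A/2}$, with $dE^n=iE^nH^n\,dW$.

\step{3} We claim that for every box $B\subset(0,1]^q$, of volume $|B|$,
\begin{equation}\label{box}
\E\big(\Psi1_B(\kappa^n)E^n_\infty\big)\to|B|\,\E\Psi.
\end{equation}
By the Kunita--Watanabe decomposition, the bracket of $\E(\Psi\mid\g_t)$ with $W$ is
$\int a_t\,dt$ for a predictable $a$ with $\E\int_0^\infty a_t^2dt<\infty$. Since
$\kappa^n$ is $\g_0$-measurable and $E^n_t=\E(E^n_\infty\mid\g_t)$,
\[
\E\big(\Psi1_B(\kappa^n)(E^n_\infty-1)\big)
=i\,\E\Big(1_B(\kappa^n)\int_0^\infty E^n_ta_tH^n_t\,dt\Big)
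=i\,\E\Big(1_B(\kappa^n)E^n_\infty\int_0^\infty a_tH^n_t\,dt\Big).
\]
We have $|\int aH^ndt|^2\leq A\int a^2dt$. This bound lets us truncate $a$ and then use
dominated convergence, so the right side tends to $0$ by (\ref{br}).

Next, $S=(S_1,\ldots,S_q)$ has a density under the finite measure $\Psi\cdot\PP$, and
$\kappa^n=S/\De_n$ modulo $1$. By the Riemann--Lebesgue lemma, the Fourier coefficients
of nonzero index of the law of $\kappa^n$ tend to $0$. Hence
$\E(\Psi1_B(\kappa^n))\to|B|\,\E\Psi$, which proves (\ref{box}).

Finally, (\ref{br}) gives
$e^{i\Lambda^n_\infty}-e^{-Q(\kappa^n)/2}E^n_\infty\to0$ in $L^1$. Partition $(0,1]^q$
into small boxes $B$, choose $k_B\in B$, and apply (\ref{box}) to
$\Psi e^{-Q(k_B)/2}$. Since $Q$ is Lipschitz, summing over $B$ and refining the
partition gives (\ref{cf}). \qed

\section{Proof of Theorem \ref{T}}

\subsection{The heat equation.}

Let $g$ be an even function of one of the following types:

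\smallskip
(A) $g\in C^2_b$, in which case we put $r=\frac12$;

(B) $g=h_r$ with $0<r\leq1$, and (SH$'$) holds;

(C) $g\in C^1$, and $g'$ has polynomial growth.
\smallskip

\noindent On $[0,1]\times\R\times\Sigma$, define the continuous function
\[
u(v,x,y)=\E g(x+y\sqrt{1-v}\,U)-(1-v)\rho_y(g).
\]
It is even in $x$. With subscripts denoting derivatives, it satisfies
\begin{equation}\label{heat}
u(0,0,y)=0,\qquad u(1,x,y)=g(x),\qquad
u_v+\tfrac12y^2u_{xx}=\rho_y(g)\quad(v<1),
\end{equation}
where in case (C) the last equation is asserted only for $y\neq0$.

In cases (A) and (B), $u$ is $C^2$ for $v<1$, and
\begin{equation}\label{bounds}
\begin{gathered}
|u_x|+|u_{xy}|\leq K(1-v)^{(r-1)/2},\qquad|u_y|+|u_{yy}|\leq K,\\
|u(v,x,y)-u(v,x',y)|\leq K|x-x'|^r.
\end{gathered}
\end{equation}
The last bound holds because $g$ is $r$-H\"older. In case (A) the others follow by
differentiating under the expectation. In case (B), differentiate the Gaussian
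kernel instead. A derivative of order $k\geq1$ of $G(x,w)=\E g(x+wU)$, for $w>0$,
equals $w^{-k}\E(g(x+wU)P(U))$, where $P$ is a polynomial with $\E P(U)=0$.
Subtracting $g(x)$ inside the expectation bounds it by $Kw^{r-k}$. Now use
$u=G(x,y\sqrt{1-v})-(1-v)G(0,y)$.

In all three cases, put
\[
\phi_g(v,z,y)=y\,u_x(v,yz,y),\qquad L^n(g)=\int\phi_g^n\,dW.
\]
For example, $\phi_{h_2}=2y^2z$. The function $\phi_g$ is continuous and odd in $z$.
Also $|\phi_g|_2<\infty$, by (\ref{bounds}) or, in case (C), because
$u_x=\E g'(x+y\sqrt{1-v}\,U)$. For fixed $y\neq0$, It\^o's formula for $u(v,yW_v,y)$ gives
\[
g(yW_1)-\rho_y(g)=\int_0^1\phi_g(v,W_v,y)\,dW_v,
\]
and this is trivial for $y=0$. For two such functions $g$ and $h$, It\^o's isometry yields
\begin{equation}\label{cov}
\overline{\phi_g\phi_h}(y)=\rho_y(gh)-\rho_y(g)\rho_y(h).
\end{equation}

\subsection{The components in $J_1$ and $J_2$.}

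Set
$\Gamma^n(g)_t=\big(\De_nV'^n(g)_t-\int_0^t\rho_{\si_\tau}(g)d\tau\big)/\rn$.

\begin{lem}\label{Lmain}
Assume (SV) and $s\leq1$. Then $\Gamma^n(g)\approx L^n(g)$ in case (A), and in case
(B) with $r<1$. If $X$ is continuous, this holds in all cases.
\end{lem}

\pf {\it Step 1: cases (A) and (B).} By (SV) and the Kunita--Watanabe inequality,
$d\langle N,W\rangle=\tilde\si\,dt$ with $\tilde\si$ bounded. Write $X$ as $X^0$ plus the
sum of its jumps, and apply It\^o's formula to $\rn\,u(v^n_t,D^nX_t,\si_t)$ on each grid
interval. We reach the right endpoint by a limit from the left. This is allowed
because $u$ is continuous, $X$ and $\si$ have no fixed jump times, and by (\ref{bounds})
all the integrals below converge. Summing over the intervals and using (\ref{heat}), we
obtain at every grid time $t$
\begin{equation}\label{key}
\Gamma^n(g)_t=\int_0^tu_x\,\si\,dW+\int_0^t\big(u_x\,b^0+u_{xy}\,\si\tilde\si\big)\,d\tau
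+\rn\,(R^n_t+A^n_t).
\end{equation}
The derivatives are evaluated at $(v^n_\tau,D^nX_{\tau-},\si_{\tau-})$, and
\begin{align*}
R^n_t&=\int_0^tu_y\,d\si+\frac12\int_0^tu_{yy}\,d\langle N^c,N^c\rangle\\
&\qquad+\sum_{\tau\leq t}\big(u(v^n_\tau,D^nX_{\tau-},\si_\tau)
-u(v^n_\tau,D^nX_{\tau-},\si_{\tau-})-u_y\,\De\si_\tau\big),\\
A^n_t&=\sum_{\tau\leq t}\big(u(v^n_\tau,D^nX_\tau,\si_\tau)
-u(v^n_\tau,D^nX_{\tau-},\si_\tau)\big).
\end{align*}

Since $u_{yy}$ is bounded, $|R^n-\int u_y\,d\si|\leq K[\si,\si]$. Since $u_y$ is bounded
too, (SV) gives $\E\|R^n\|\leq K$. Next, (\ref{bounds}) and $|\delta|\leq\ga$ give
\[
\rn\,\E\|A^n\|\leq K\int_0^1dv\int_\R
\min\Big(\De_n^{(1-r)/2}\ga(x)^r,\ (1-v)^{(r-1)/2}\ga(x)\Big)\,dx.
\]
If $r<1$, this tends to $0$ by dominated convergence, because $\int\ga\,dx<\infty$. If $X$
is continuous, then $A^n=0$.

In the two integrals of (\ref{key}), replace the argument of $u_x$ and $u_{xy}$ by
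$(v^n,\si D^nW,\si)$. The resulting differences tend to $0$ in $\PP_T$-measure, by Lemma
\ref{Linc}(i), (\ref{dom}) and uniform continuity on compact subsets of $\{v<1\}$. Their
squares are at most $K(1-v^n)^{r-1}$, which is uniformly integrable by (\ref{dom}). So
they tend to $0$ in $L^2(\PP_T)$, and the change in both integrals is negligible.

The first integral has become $L^n(g)$. The second tends to $0$ by Lemma \ref{Lav},
because $u_x(v,yz,y)$ and $u_{xy}(v,yz,y)$ are odd in $z$. This proves the claim along the
grid. It extends to all times, since $\Gamma^n(g)-\Gamma^n(g)^{(n)}=O(\rn)$ and
$L^n(g)\approx L^n(g)^{(n)}$.

\step{2: case (C), with $X$ continuous} We argue by density. If $h$ is even and $C^1$,
with $h(0)=0$ and $|h'(x)|\leq1+|x|^q$, then
\begin{equation}\label{apriori}
\E\|\Gamma^n(h)\|+\E\|L^n(h)\|\leq K_q.
\end{equation}
For $L^n(h)$ this follows from $|\phi_h|_2\leq K_q$. For $\Gamma^n(h)$, put
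$\beta_i=\si_{(i-1)\De_n}\dd W/\rn$. By (SV), both $\si_t-\si_{\ut}$ and
$\dd X/\rn-\beta_i$ have $L^2$ norm at most $K\rn$. Moreover $\beta_i$ and $\dd X/\rn$ have
bounded moments of every order. The mean value theorem and the Cauchy--Schwarz
inequality give
\[
\E|h(\dd X/\rn)-h(\beta_i)|+\E|\rho_{\si_t}(h)-\rho_{\si_{\ut}}(h)|\leq K_q\rn.
\]
So, up to a process with $\E\|\cdot\|\leq K_q$, $\Gamma^n(h)$ equals
$\rn\st(h(\beta_i)-\rho_{\si_{(i-1)\De_n}}(h))$. This is a sum of martingale differences
with second moment at most $K_q$ on $[0,T]$, and Doob's inequality proves (\ref{apriori}).

Choose $q$ with $g'(x)=o(|x|^q)$ at infinity. Given $\eta>0$, truncating and mollifying
$g'$ produces an even $g_\eta\in C^2_b$ with $g_\eta(0)=g(0)$ and
$|g'-g_\eta'|\leq\eta(1+|x|^q)$. Apply Step 1 to $g_\eta$ and (\ref{apriori}) to
$(g-g_\eta)/\eta$, and let $\eta\to0$. \qed

For $j\in J_1$ we have $Y^{n,j}/\rn=\Gamma^n(g_j)$. For $j\in J_2$ there is the additional
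term $\De_n^{(1-r_j)/2}V^n(f_j-h_{r_j})$, where $f_j-h_{r_j}$ is locally bounded and
vanishes near $0$. On $[0,T]$, the number of increments of a c\`adl\`ag path exceeding a
given level is bounded in $n$, and is eventually zero if the path is continuous. So the
additional term tends to $0$ pathwise. As $h_r$ is of type (C) for $r>1$, we conclude that
\begin{equation}\label{red}
Y^{n,j}/\rn\approx L^n(g_j)
\end{equation}
for every $j\in J_1\cup J_2$.

\subsection{The components in $J_4$ and $J_5$.}

Let $Z^n(f;X)=(V^n(f)-V(f)^{(n)})/\rn$, and let $Z^n(f;X^\ep)$ be the same quantity formed
with $X^\ep$.

\begin{lem}\label{Lsmall}
For $j\in J_4\cup J_5$ and $\eta>0$,
\[
\lim_{\ep\to0}\limsup_n\PP\big(\|Z^n(f_j;X^\ep)-L^n(g_j)\|>\eta\big)=0.
\]
\end{lem}

\pf A function allowed in $J_5$ is $h_2$ plus a function allowed in $J_4$. By linearity
there are two cases.

\step{1: $f=h_2$} At grid times, integration by parts gives
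\[
Z^n(h_2;X^\ep)-L^n(h_2)=2\int D^nX^\ep\,b^\ep\,dt
+2\int(D^nX^\ep-\si D^nW)\,\si\,dW+2\int D^nX^\ep_-\,dM^\ep.
\]
For fixed $\ep$, the first term tends to $0$ by Lemma \ref{Linc}(i) and Lemma \ref{Lav}
with $\phi=yz$. The other two satisfy $\limsup_n\E\|\cdot\|^2\leq K\eta_\ep^2$, by Lemma
\ref{Linc}(i) and Doob's inequality.

\step{2: $f$ as in $J_4$} For small $\ep$, put
$e_\ep=\sup_{0<|x|\leq3\ep}|f''(x)/x|$, so that $e_\ep\to0$. Cutting off $f''$ and integrating
twice gives $F\in C^2$ with $F=f$ on $[-2\ep,2\ep]$ and $|F''(x)|\leq e_\ep(|x|\wedge1)$.
The jumps of $X^\ep$ are at most $\ep$ in size. Hence, pathwise,
$Z^n(f;X^\ep)=Z^n(F;X^\ep)$ on $[0,T]$ for large $n$.

Put $k(x,y)=F(x+y)-F(x)-F(y)$ and $l(x,y)=k(x,y)-F'(x)y$. Then
\[
|F'(x)|\leq e_\ep(|x|\wedge x^2),\qquad|k(x,y)|\leq e_\ep|xy|,\qquad
|l(x,y)|\leq3e_\ep|x|y^2.
\]
Indeed, $k(x,y)=\int_0^x\int_0^yF''(x'+y')\,dy'dx'$ gives the second bound, and also the
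third when $|x|\leq|y|$. When $|y|\leq|x|$, bound $F(x+y)-F(x)-F'(x)y$ and $F(y)$
separately by Taylor's formula.

With $\xi_t=X^\ep_{t-}-X^\ep_{\ut}$, It\^o's formula gives at grid times
\begin{align*}
\rn\,Z^n(F;X^\ep)&=\int\Big(F'(\xi)b^\ep+\tfrac12F''(\xi)c
+\int_{\{\ga\leq\ep\}}l(\xi,\delta)\,dx\Big)dt\\
&\qquad+\int F'(\xi)\si\,dW+\big(k(\xi,\delta)1_{\{\ga\leq\ep\}}\big)\star(\mu-\nu).
\end{align*}
The drift is at most $e_\ep(K_\ep\xi^2+K|\xi|)$ in absolute value, and the bracket of the
martingale part has density at most $Ke_\ep^2\xi^2$. By (\ref{dec}), $\E\xi_t^2\leq K\De_n$
once $n$ is large, depending on $\ep$. Hence
$\limsup_n\E\|Z^n(F;X^\ep)\|\leq Ke_\ep$. \qed

We now restore the large jumps. Put $\xi^n_p=X^\ep_{\oS_p}-X^\ep_{\uS_p}$. For large $n$ the
times $S_p\leq T$ lie in distinct grid intervals, and then, for $t\leq T$,
\[
Z^n(f_j;X)_t-Z^n(f_j;X^\ep)_t=\frac1{\rn}\sum_{p:\,\oS_p\leq t}
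\big(f_j(\De X_{S_p}+\xi^n_p)-f_j(\De X_{S_p})-f_j(\xi^n_p)\big).
\]
By Lemma \ref{Linc}(ii), $\xi^n_p/\rn-\zeta^n_p\to0$, and $\zeta^n_p$ is tight. Since $f_j$ is
$C^1$ and $f_j(0)=f_j'(0)=0$, it follows that
\begin{equation}\label{big}
Y^{n,j}_t/\rn\approx Z^n(f_j;X^\ep)_t+\sum_{p:\,\oS_p\leq t}f_j'(\De X_{S_p})\,\zeta^n_p,
\qquad j\in J_4\cup J_5.
\end{equation}

\subsection{The components in $J_3$.}

Put $w_n=\alpha_j\De_n^{\varpi_j}$. Assumption (c) gives $s<1$ and $w_n^{2-s}\leq K\rn$. Let
$x_i=\dd X^0$, $y_i=\dd(X-X^0)$ and $x^*_n=\max_{i\leq T/\De_n}|x_i|$. Since
$\E(x_n^*)^q\leq K_q\De_n^{q/2-1}$ for all $q\geq2$, we have $x_n^*=o(\De_n^\beta)$ in probability
for every $\beta<\frac12$. In particular $x_n^*\leq w_n/2$ with probability tending to $1$.

On that event, $|x_i+y_i|\leq w_n$ implies $|y_i|\leq\frac32w_n$, whereas $|x_i+y_i|>w_n$
implies $|y_i|>\frac12w_n$. In both cases
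\[
\big|(x_i+y_i)^21_{\{|x_i+y_i|\leq w_n\}}-x_i^2\big|
\leq y_i^21_{\{|y_i|\leq2w_n\}}+3x_n^*(|y_i|\wedge w_n).
\]
Let $i(t)=\ot/\De_n$. As $|\cdot|^s$ is subadditive, the sum of the right side over
$i\leq T/\De_n$ is at most
\[
(2w_n)^{2-s}\sum_{t\leq T}|\De X_t|^s1_{\{|y_{i(t)}|\leq2w_n\}}
+3x_n^*w_n^{1-s}\sum_{t\leq T}|\De X_t|^s.
\]
The last sum is finite by (SK-$s$). The first sum tends to $0$ by dominated convergence,
since $y_{i(t)}\to\De X_t$. Both terms are therefore $o(\rn)$ in probability, and
$Y^{n,j}/\rn\approx Z^n(h_2;X^0)$. Step 1 of Lemma \ref{Lsmall}, applied to the continuous
process $X^0$ (for which $\eta_\ep=0$), shows that (\ref{red}) holds for $j\in J_3$ too.

\subsection{End of the proof.}

Put $k_j=f_j'$ for $j\in J_4\cup J_5$ and $k_j=0$ otherwise, and define
\[
Y^{n,j}(\ep)_t=L^n(g_j)_t+\sum_{p:\,\oS_p\leq t}k_j(\De X_{S_p})\,\zeta^n_p.
\]
By (\ref{red}), (\ref{big}) and Lemma \ref{Lsmall}, for all $T$ and all $\eta>0$,
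\begin{equation}\label{approx}
\lim_{\ep\to0}\limsup_n\PP\big(\|Y^n/\rn-Y^n(\ep)\|>\eta\big)=0.
\end{equation}

Fix $\ep$ and apply Lemma \ref{Lclt} with $\phi_j=\phi_{g_j}$. By (\ref{cov}), its matrix
$\theta$ is that of the theorem. The times $\oS_p$ converge to the $S_p$, which are positive,
distinct and locally finite, and the limit of $L^n$ is continuous. By the continuous
mapping theorem, $Y^n(\ep)$ converges stably in the Skorokhod space of $\R^d$-valued paths
to $Y(\ep)$, where
\[
Y^j(\ep)_t=\sum_{k=1}^d\int_0^t\theta^{jk}_\tau\,d\BW^k_\tau
+\sum_{p:\,S_p\leq t}k_j(\De X_{S_p})\,\zeta_p.
\]

Terms with $\De X_{S_p}=0$ vanish. So, given $\f$, $Y(\ep)$ has the law of the process
(\ref{limit}) with the series (\ref{Z}) restricted to those $T_p$ which occur among
$S_1,S_2,\ldots$. The omitted jumps have size at most $\ep$. By Doob's inequality, the
omitted part of the $j$th component has
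\[
\E\big(\|\cdot\|^2\mid\f\big)\leq K\sum_{t\leq T}k_j(\De X_t)^21_{\{|\De X_t|\leq\ep\}},
\]
which tends to $0$ with $\ep$. Thus $Y(\ep)\to Y$ stably as $\ep\to0$. Together with
(\ref{approx}), this gives $\E(\Psi\Phi(Y^n/\rn))\to\E(\Psi\Phi(Y))$ for all bounded $\Psi$ and
all bounded $\Phi$ which are Lipschitz for the Skorokhod metric. Theorem \ref{T} is
proved. \qed

\begin{thebibliography}{99}\small

\bibitem{BGJPS} Barndorff-Nielsen, O.E., Graversen, S.E., Jacod, J., Podolskij, M. and
Shephard, N. (2006). A central limit theorem for realised power and bipower variations
of continuous semimartingales. In \emph{From Stochastic Calculus to Mathematical
Finance}, 33--68. Springer.

\bibitem{D} Diop, A. (2010). Convergence of some random functionals of discretized
semimartingales. arXiv:1001.2182.

\bibitem{G} Guo, Y. (2026). A fixed-time stable limit theorem for non-normalized
functionals on irregular time grids. arXiv:2610.09570.

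\bibitem{HH} Hall, P. and Heyde, C.C. (1980). \emph{Martingale Limit Theory and Its
Application}. Academic Press.

\bibitem{J} Jacod, J. (2008). Asymptotic properties of realized power variations and
related functionals of semimartingales. \emph{Stochastic Process. Appl.} {\bf118},
517--559. arXiv:math/0604450.

\bibitem{JP98} Jacod, J. and Protter, P. (1998). Asymptotic error distributions for the
Euler method for stochastic differential equations. \emph{Ann. Probab.} {\bf26},
267--307.

\bibitem{JP} Jacod, J. and Protter, P. (2012). \emph{Discretization of Processes}.
Springer.

\bibitem{JS} Jacod, J. and Shiryaev, A.N. (2003). \emph{Limit Theorems for Stochastic
Processes}, 2nd ed. Springer.

\bibitem{M} Mancini, C. (2009). Non-parametric threshold estimation for models with
stochastic diffusion coefficient and jumps. \emph{Scand. J. Statist.} {\bf36}, 270--296.

\bibitem{PSV} Papanicolaou, G.C., Stroock, D. and Varadhan, S.R.S. (1977). Martingale
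approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}.
Duke University.

\bibitem{PV} Podolskij, M. and Vetter, M. (2010). Understanding limit theorems for
semimartingales: a short survey. \emph{Statist. Neerlandica} {\bf64}, 329--351.

\bibitem{PY} Podolskij, M. and Yoshida, N. (2013). Edgeworth expansion for functionals
of continuous diffusion processes. arXiv:1309.2071.

\bibitem{R} Rootz\'en, H. (1980). Limit distributions for the error in approximations of
stochastic integrals. \emph{Ann. Probab.} {\bf8}, 241--251.

\end{thebibliography}

\end{document}
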